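# A short proof of Kasprzak's Brownian approximation theorem, with two corrections to its statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprzak [K, Theorem 3.1] bounds the distance, for smooth test functionals, between a process built from locally dependent random vectors and a correlated Brownian motion. His proof solves a Stein equation on Skorokhod space and imports two further estimates. We give a proof of about one page that uses only Taylor's formula, finite-dimensional Gaussian integration by parts and the reflection principle. The statement as printed is false for two independent reasons, as we show by counterexamples. We prove the corrected statement for the full range of parameters and test functions, with the same or smaller constants.

## 1. The problem

### Setting

Let $\mathbb D=D([0,1],\mathbb R^p)$, with $\|w\|=\sup_s|w(s)|$. The class $M^1$ consists of the twice Fréchet differentiable $g:\mathbb D\to\mathbb R$ for which
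$$L_1=\sup\|Dg\|,\qquad L_2=\sup\|D^2g\|,\qquad L_3=\operatorname{Lip}(D^2g)$$
are finite. Its norm is
$$\|g\|_{M^1}=\sup_w\frac{|g(w)|}{1+\|w\|^3}+L_1+L_2+L_3 .$$
Test functions are understood to be measurable for the σ-field generated by the evaluations.

The data of [K, Theorem 3.1] are as follows, with $[n]=\{1,\dots,n\}$.

- Centred square-integrable vectors $X_i=(X_{i1},\dots,X_{ip})$, $i\in[n]$.
- Sets $A_i,A_{ij}\subset[n]$ such that $X_i$ is independent of $(X_r)_{r\notin A_i}$, and $(X_i,X_j)$ is independent of $(X_r)_{r\notin A_{ij}}$.
- A family of random real càdlàg functions $J_{ik}$, independent of $(X_i)$, with $\mathbb E\|J_{ik}\|^3<\infty$.
- Positive integers $\lambda_1,\dots,\lambda_p\le n$ and a $p\times p$ covariance matrix $\Sigma$.

In [K], $\Sigma$ and the covariance of the array $(X_{ik})$ are also positive definite. We do not need this.

We follow the usual convention $A_i\subset A_{ij}$ [CS, R], which the proof in [K] uses without stating it. It can always be arranged by replacing $A_{ij}$ with $A_i\cup A_{ij}$. Remark 4 treats non-nested sets directly.

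Throughout, $a=(i,k)$ and $b=(j,l)$ range over $I=\{(i,k):k\in[p],\ i\in[\lambda_k]\}$, and $X=(X_a)_{a\in I}$. Write $a\sim b$ if $j\in A_i$; this relation need not be symmetric. The covariance $C_{ab}=\mathbb EX_aX_b$ vanishes unless $a\sim b$. With $e_k$ the unit vectors of $\mathbb R^p$, put
$$u_a=J_ae_k,\qquad v_a=\mathbf 1_{[i/\lambda_k,1]}e_k,\qquad Y_A=\sum_{a:\,i\in A}X_au_a\quad(A\subset[n]).$$
The process to be approximated is $Y=Y_{[n]}$. We abbreviate $Y_i=Y_{\{i\}}$.

Given nonnegative random variables $\rho(A)$, $A\subset[n]$, define
$$
\begin{aligned}
\epsilon_1&=\frac16\sum_i\mathbb E\big[\rho(\{i\})\,\rho(A_i)^2\big],\\
\epsilon_2&=\frac13\sum_{a\sim b}\mathbb E\big[|X_aX_b|\,\|u_a\|\|u_b\|\,\rho(A_{ij}\setminus A_i)\big],\\
\epsilon_3&=\frac13\sum_{a\sim b}|C_{ab}|\,\mathbb E\big[\|u_a\|\|u_b\|\,\rho(A_{ij})\big],\\
\epsilon_4&=\frac12\sum_{k,l}\sum_{i\le\lambda_k\wedge\lambda_l}\Big|\frac{\Sigma_{kl}}{\sqrt{\lambda_k\lambda_l}}-\mathbb EX_{ik}X_{il}\Big|,\\
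\epsilon_5&=\frac12\sum_{k,l}\sum_{i\le\lambda_k}\sum_{j\in A_i\setminus\{i\}}|\mathbb EX_{ik}X_{jl}|,\\
\epsilon_6&=\frac{6\sqrt5}{\sqrt{2\log2}}\Big(\sum_k\frac{\log(2\lambda_k)}{\lambda_k}\Big)^{1/2}(\operatorname{tr}\Sigma)^{1/2},\\
\epsilon_7&=\sum_a\sqrt{C_{aa}}\;\mathbb E\|u_a-v_a\|.
\end{aligned}
$$
In this notation, [K, Theorem 3.1] asserts that
$$|\mathbb Eg(Y)-\mathbb Eg(Z)|\le\|g\|_{M^1}(\epsilon_1+\dots+\epsilon_7),\qquad g\in M^1. \tag{1}$$
There $Z=\Sigma^{1/2}B$ for a standard Brownian motion $B$, and $\rho$ is
$$\rho_0(A)=\Big|\sum_{a:\,i\in A}X_a\|J_a\|\,e_k\Big|.$$

### Two necessary corrections

**Absolute values are missing.** The proof of [K, Lemma 5.7] uses $\|Y_A\|\le\rho_0(A)$. This fails, because a walk can end at zero without staying near zero. The triangle inequality gives instead
$$\|Y_A\|\le\rho_1(A):=\Big|\sum_{a:\,i\in A}|X_a|\,\|J_a\|\,e_k\Big|. \tag{2}$$
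On singletons $\rho_1=\rho_0$, so the bound for independent summands in [K, Remark 3.4] is unchanged.

**Correlated coordinates need a common grid.** The term $\epsilon_4$ pairs the $i$th steps of coordinates $k$ and $l$. These steps occur at different times if $\lambda_k\ne\lambda_l$. With the target $\Sigma^{1/2}B$, the printed terms $\epsilon_4+\epsilon_5$ therefore require
$$\Sigma_{kl}=0\quad\text{whenever }\lambda_k\ne\lambda_l. \tag{3}$$
This holds, for example, when all $\lambda_k$ are equal or $\Sigma$ is diagonal. When (3) fails, one must change either these terms or the target. We prove both versions.

Section 4 shows that (1) is false if either correction is omitted.

## 2. Results and earlier work

**Theorem 1.** *Let $Z$ be any centred Gaussian process in $\mathbb R^p$ whose $k$th coordinate is a Brownian motion with variance parameter $\Sigma_{kk}$. Let $\Gamma$ be the covariance matrix of the increments*
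$$\gamma_a=Z^{(k)}(i/\lambda_k)-Z^{(k)}((i-1)/\lambda_k).$$
*Take $\rho(A)=\|Y_A\|$, or any larger $\rho$, such as $\rho_1$. Then for all $g\in M^1$,*
$$|\mathbb Eg(Y)-\mathbb Eg(Z)|\le L_3(\epsilon_1+\epsilon_2+\epsilon_3)+\frac{L_2}2\sum_{a,b}|C_{ab}-\Gamma_{ab}|+L_1\Big(\frac{\epsilon_6}5+\epsilon_7\Big). \tag{4}$$

In particular, (4) applies to $Z=\Sigma^{1/2}B$ for all $\Sigma$ and all $\lambda_k$. In that case
$$\Gamma_{ab}=\Sigma_{kl}\cdot\operatorname{length}\Big(\big[\tfrac{i-1}{\lambda_k},\tfrac i{\lambda_k}\big]\cap\big[\tfrac{j-1}{\lambda_l},\tfrac j{\lambda_l}\big]\Big). \tag{5}$$

**Corollary 2 (Kasprzak's theorem, corrected).** *Take $\rho=\rho_1$.*

*(a) If (3) holds, then (1) holds with $Z=\Sigma^{1/2}B$.*

*(b) For arbitrary $\Sigma$ and $\lambda_k$, (1) holds with $Z^{(k)}(s)=\lambda_k^{-1/2}(\Sigma^{1/2}B)^{(k)}(\lambda_ks)$, where $B$ is run on $[0,\infty)$.*

*Proof.* In both cases $\Gamma_{ab}=\delta_{ij}\Sigma_{kl}/\sqrt{\lambda_k\lambda_l}$; for (a), use (3) and (5). In $\frac12\sum|C_{ab}-\Gamma_{ab}|$, the terms with $i=j$ then sum to $\epsilon_4$, and the others to at most $\epsilon_5$. Apply (4). ∎

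### Earlier work

The only proof I know of this theorem is the one in [K], which follows Barbour [B]. It proceeds as follows.

1. It constructs a path-valued Ornstein–Uhlenbeck process and computes its generator.
2. It solves the Stein equation and bounds the derivatives of the solution. This relies on [KDV], because Barbour's semigroup is not strongly continuous.
3. It expands the Stein operator using local dependence.
4. It imports a Gaussian comparison inequality [RR, Proposition 2.8].
5. It imports a moment bound for the Brownian modulus of continuity [FN, Lemma 3].

The later general framework of Barbour, Ross and Zheng [BRZ] also rests on a Stein equation in path space. The recent paper [CDD] treats mixing sequences in a different metric.

The closest work in method is Röllin's finite-dimensional paper [R], which replaces the Stein equation by Gaussian interpolation. Its key lemma uses Stein couplings with several auxiliary random objects, and assumes three derivatives. Its local dependence bound is coordinatewise and sums over the whole second neighbourhood, so it does not give $\epsilon_1$ and $\epsilon_2$ as they stand.

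### What is new

The proof below dispenses with items 1, 2, 4 and 5, and needs no Stein coupling. Once $J$ is frozen, one elementary identity gives both $\epsilon_1+\epsilon_2+\epsilon_3$ and $\epsilon_4+\epsilon_5$. A union bound gives $\epsilon_6$, with a constant five times smaller. To my knowledge, the corrected statement and the two counterexamples are also new.

The ingredients are classical. The interpolation goes back to Slepian [S], and I follow [R] in using it in place of a Stein equation. The two-neighbourhood expansion is that of Barbour, Karoński and Ruciński [BKR]. The intermediate Gaussian sums are those of [K].

## 3. Proof of Theorem 1

Recall Gaussian integration by parts: if $G\sim N(0,K)$ and $\varphi$ is a bounded $C^1$ function with bounded gradient, then
$$\mathbb E\,G_a\varphi(G)=\sum_bK_{ab}\,\mathbb E\,\partial_b\varphi(G).$$
This holds for singular $K$ too, as one sees by writing $G=K^{1/2}N$ with $N$ standard normal.

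**Lemma 3.** *Fix $w_a\in\mathbb D$ and put $Tx=\sum_ax_aw_a$. Let $\xi$ be an integrable random vector in $\mathbb R^I$, and let $G\sim N(0,K)$ be independent of $\xi$. With $W_t=T(t\xi+\sqrt{1-t^2}\,G)$,*
$$\mathbb Eg(T\xi)-\mathbb Eg(TG)=\int_0^1\mathbb E\Big[Dg(W_t)[T\xi]-t\sum_{a,b}K_{ab}\,D^2g(W_t)[w_a,w_b]\Big]dt. \tag{6}$$

*Proof.* Since $Dg$ is bounded, $t\mapsto\mathbb Eg(W_t)$ is continuous on $[0,1]$. For $t<1$ its derivative is
$$\mathbb E\,Dg(W_t)[T\xi]-\frac t{\sqrt{1-t^2}}\sum_a\mathbb E\,G_a\,Dg(W_t)[w_a].$$
Integrating by parts in $G$, conditionally on $\xi$, turns this into the integrand of (6), which is bounded and continuous. ∎

Each term of (4) that involves $J$ is the average over $J$ of the same term with $J$ frozen. Since $J$ is independent of $X$, we may assume that $J$ is deterministic.

Put $Ux=\sum x_au_a$ and $Vx=\sum x_av_a$. Let $G\sim N(0,C)$, and take $X$, $G$ and $Z$ independent. We compare consecutive members of the list
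$$Y=UX,\qquad UG,\qquad VG,\qquad V\gamma,\qquad Z .$$

**Step 1: from $UX$ to $UG$.** Use (6) with $T=U$ and $\xi=X$. Fix $t$, and write $W=W_t$ and $H_A=D^2g(W-tY_A)$. Then
$$\|H_A-H_{A'}\|\le tL_3\|Y_{A'\setminus A}\|\qquad\text{for }A\subset A'. \tag{7}$$
The path $W-tY_A$ depends only on $G$ and $(X_r)_{r\notin A}$. The two independence assumptions therefore give
$$\mathbb E\,Dg(W-tY_{A_i})[Y_i]=0,\qquad \mathbb E\,(X_aX_b-C_{ab})H_{A_{ij}}[u_a,u_b]=0. \tag{8}$$
By Taylor's formula,
$$Dg(W)[Y_i]=Dg(W-tY_{A_i})[Y_i]+tH_{A_i}[Y_i,Y_{A_i}]+R_i,\qquad |R_i|\le\tfrac12t^2L_3\|Y_i\|\|Y_{A_i}\|^2 .$$
Sum over $i$ and take expectations. By (8), and because $C_{ab}=0$ unless $a\sim b$, the integrand of (6) equals
$$\sum_i\mathbb ER_i+t\sum_{a\sim b}\mathbb E\,X_aX_b\,(H_{A_i}-H_{A_{ij}})[u_a,u_b]+t\sum_{a\sim b}C_{ab}\,\mathbb E\,(H_{A_{ij}}-H_\emptyset)[u_a,u_b].$$
By the bound on $R_i$ and (7), these three terms are at most $3t^2L_3\epsilon_1$, $3t^2L_3\epsilon_2$ and $3t^2L_3\epsilon_3$ in absolute value. Integrating over $t$ gives
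$$|\mathbb Eg(UX)-\mathbb Eg(UG)|\le L_3(\epsilon_1+\epsilon_2+\epsilon_3).$$

**Step 2: from $UG$ to $VG$.** Since $g$ is $L_1$-Lipschitz,
$$|\mathbb Eg(UG)-\mathbb Eg(VG)|\le L_1\sum_a\mathbb E|G_a|\,\|u_a-v_a\|\le L_1\epsilon_7 .$$

**Step 3: from $VG$ to $V\gamma$.** Use (6) with $(V,G,\gamma)$ in place of $(T,\xi,G)$. Now the first term of the integrand can also be integrated by parts, so
$$\mathbb Eg(VG)-\mathbb Eg(V\gamma)=\int_0^1t\sum_{a,b}(C_{ab}-\Gamma_{ab})\,\mathbb E\,D^2g(W_t)[v_a,v_b]\,dt .$$
As $\|v_a\|=1$, this is at most $\frac12L_2\sum_{a,b}|C_{ab}-\Gamma_{ab}|$ in absolute value.

**Step 4: from $V\gamma$ to $Z$.** The $k$th coordinate of $V\gamma$ at time $s$ is $Z^{(k)}(\lfloor\lambda_ks\rfloor/\lambda_k)$. By Brownian scaling,
$$\|Z^{(k)}-(V\gamma)^{(k)}\|^2\le\frac{\Sigma_{kk}}{\lambda_k}\max_{i\le\lambda_k}S_{ik}^2,$$
where each $S_{ik}$ is distributed as the supremum norm of a standard real Brownian motion on $[0,1]$. The reflection principle gives $\mathbb P(S_{ik}^2>y)\le4\,\mathbb P(N(0,1)>\sqrt y)\le2e^{-y/2}$. Hence
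$$\mathbb E\max_{i\le\lambda_k}S_{ik}^2\le\int_0^\infty\min(1,2\lambda_ke^{-y/2})\,dy=2\log(2\lambda_k)+2\le5\log(2\lambda_k).$$
Since $\sqrt{2\log2}/6<1/5$,
$$|\mathbb Eg(V\gamma)-\mathbb Eg(Z)|\le L_1\big(\mathbb E\|Z-V\gamma\|^2\big)^{1/2}\le L_1\Big(5\sum_k\Sigma_{kk}\frac{\log(2\lambda_k)}{\lambda_k}\Big)^{1/2}\le\frac{L_1\epsilon_6}5 .$$

Adding the four estimates proves (4). ∎

**Remark 4 (non-nested neighbourhoods).** Without the convention $A_i\subset A_{ij}$, Theorem 1 holds with $\epsilon_1$ replaced by
$$\epsilon_1'=\frac16\sum_i\mathbb E\Big[\|Y_i\|\Big(\sum_{r\in A_i}\|Y_r\|\Big)^2\Big].$$
Indeed, by the integral form of Taylor's remainder, the first two terms of the integrand in Step 1 add up to
$$t\sum_i\sum_{j\in A_i}\int_0^1\mathbb E\big(D^2g(W-t\theta Y_{A_i})-H_{A_{ij}}\big)[Y_i,Y_j]\,d\theta .$$
In $\theta Y_{A_i}-Y_{A_{ij}}$, each $Y_r$ with $r\in A_i$ has coefficient $\theta$ or $\theta-1$. Therefore
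$$\int_0^1\|\theta Y_{A_i}-Y_{A_{ij}}\|\,d\theta\le\frac12\sum_{r\in A_i}\|Y_r\|+\|Y_{A_{ij}\setminus A_i}\|,$$
and the two terms are together bounded by $3t^2L_3(\epsilon_1'+\epsilon_2)$. The rest of the proof is unchanged.

For $\rho=\rho_1$, Cauchy–Schwarz gives $\epsilon_1'\le p\,\epsilon_1$, so nothing is lost when $p=1$. I do not know whether $\epsilon_1$ itself suffices for non-nested sets when $p>1$.

## 4. The printed statement is false

Both examples satisfy every hypothesis of [K, Theorem 3.1] and have nested neighbourhoods. Both use $J_{ik}=\mathbf 1_{[i/\lambda_k,1]}$, so $\epsilon_7=0$. The proof above does not depend on this section.

### Condition (3) cannot be dropped

Let $\Sigma$ be positive definite, and let $\mu_1,\dots,\mu_p$ be positive integers with $\mu_k<\mu_l$ and $\Sigma_{kl}\ne0$ for some pair $k,l$. Take $\lambda_r=m\mu_r$ for all $r$, and $n=\max_r\lambda_r$. Let $N_1,\dots,N_n$ be independent $N(0,\Sigma)$ vectors, and put
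$$X_{ir}=N_{ir}/\sqrt{\lambda_r},\qquad A_i=\{i\},\qquad A_{ij}=\{i,j\}.$$
For $\rho=\rho_0$ or $\rho=\rho_1$, we have $\epsilon_2=\epsilon_4=\epsilon_5=0$ and $\epsilon_1+\epsilon_3=O(m^{-1/2})$. Also $\epsilon_6\to0$ as $m\to\infty$. So for fixed $g$ the right side of (1) tends to zero.

Take $g(w)=\cos(w^{(k)}(1)+w^{(l)}(1))$, which lies in $M^1$. For $w=Y$ and for $w=\Sigma^{1/2}B$, the argument of the cosine is centred Gaussian, with respective variances
$$\Sigma_{kk}+\Sigma_{ll}+2\Sigma_{kl}\sqrt{\mu_k/\mu_l}\qquad\text{and}\qquad\Sigma_{kk}+\Sigma_{ll}+2\Sigma_{kl}.$$
Since $\mathbb E\cos N(0,\sigma^2)=e^{-\sigma^2/2}$, the left side of (1) is a positive constant independent of $m$. Thus (1) fails for large $m$.

### The absolute values in (2) cannot be dropped

This example is modelled on Menshov's orthogonal systems with large partial sums [M]. Let $p=1$, $\lambda_1=n=2q+1$, $\Sigma=4\pi^2$ and $A_i=A_{ij}=[n]$. For integers $x$, define
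$$h(x)=\frac{2\pi}n\sum_{m=1}^q\frac{\cos(2\pi mx/n)}{\sin(\pi m/n)} .$$
This function has period $n$ and mean zero over a period. Moreover $h(0)\ge2\sum_{m\le q}1/m\ge2\log(n/2)$.

Let $\tau$ be uniform on $[n]$, and put
$$X_i=h(\tau+i)-h(\tau+i-1)=-\frac{4\pi}n\sum_{m=1}^q\sin\frac{\pi m(2\tau+2i-1)}n .$$
The $X_i$ are centred and $\sum_iX_i=0$. Hence $\epsilon_1=\epsilon_2=\epsilon_3=0$ for $\rho=\rho_0$. By orthogonality of the different frequencies,
$$\mathbb EX_iX_j=\frac{8\pi^2}{n^2}\sum_{m=1}^q\cos\frac{2\pi m(i-j)}n=\frac{4\pi^2}{n^2}(n\delta_{ij}-1).$$
So $\epsilon_4+\epsilon_5=2\pi^2$, while $\epsilon_6\to0$ as $n\to\infty$.

Take
$$g(w)=\log\Big(\frac1n\sum_{i=1}^ne^{w(i/n)}\Big).$$
Then $|g(w)|\le\|w\|$. The first three derivatives of $g$ are the mean, the covariance and the third mixed central moment of the directions, under probability weights proportional to $e^{w(i/n)}$. Their norms are at most $1$, $1$ and $2$. Thus $\|g\|_{M^1}\le5$, and the right side of (1) is bounded in $n$.

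On the other hand, $Y(i/n)=h(\tau+i)-h(\tau)$, and $\tau+i\equiv0\pmod n$ for some $i\in[n]$. Therefore
$$\mathbb Eg(Y)\ge h(0)-\mathbb Eh(\tau)-\log n\ge\log(n/4).$$
Jensen's inequality gives $\mathbb Eg(Z)\le\Sigma/2=2\pi^2$. So (1) with $\rho=\rho_0$ fails for large $n$.

To make the covariance of the $X_i$ positive definite, fix such an $n$ and add independent $N(0,\eta^2)$ variables to them. Both sides of (1) are continuous in $\eta$, so the failure persists for small $\eta>0$.

## References

- **[B]** A. D. Barbour, Stein's method for diffusion approximations, *Probab. Theory Related Fields* 84 (1990), 297–322.
- **[BKR]** A. D. Barbour, M. Karoński and A. Ruciński, A central limit theorem for decomposable random variables with applications to random graphs, *J. Combin. Theory Ser. B* 47 (1989), 125–145.
- **[BRZ]** A. D. Barbour, N. Ross and G. Zheng, Stein's method, Gaussian processes and Palm measures, with applications to queueing, arXiv:2110.10365.
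- **[CS]** L. H. Y. Chen and Q.-M. Shao, Normal approximation under local dependence, *Ann. Probab.* 32 (2004), 1985–2028.
- **[CDD]** L. Coutin, S. Darou Kebe and L. Decreusefond, Stein's functional method for weakly dependent random variables, arXiv:2609.24704.
- **[FN]** M. Fischer and G. Nappo, On the moments of the modulus of continuity of Itô processes, *Stoch. Anal. Appl.* 28 (2010), 103–122.
- **[K]** M. J. Kasprzak, Stein's method for multivariate Brownian approximations of sums under dependence, *Stochastic Process. Appl.* 130 (2020), 4927–4967; arXiv:1708.02521. Statements and numbering refer to the arXiv version.
- **[KDV]** M. J. Kasprzak, A. B. Duncan and S. J. Vollmer, Note on A. Barbour's paper on Stein's method for diffusion approximations, *Electron. Commun. Probab.* 22 (2017), no. 23.
- **[M]** D. Menchoff (Menshov), Sur les séries de fonctions orthogonales, *Fund. Math.* 4 (1923), 82–105.
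- **[RR]** G. Reinert and A. Röllin, Multivariate normal approximation with Stein's method of exchangeable pairs under a general linearity condition, *Ann. Probab.* 37 (2009), 2150–2173.
- **[R]** A. Röllin, Stein's method in high dimensions with applications, *Ann. Inst. Henri Poincaré Probab. Stat.* 49 (2013), 529–549; arXiv:1101.4454.
- **[S]** D. Slepian, The one-sided barrier problem for Gaussian noise, *Bell System Tech. J.* 41 (1962), 463–501.
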